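\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\cube}[1]{B_\infty^{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Lonke's inequality for random sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in a sharper form, of Lonke's lower bound for the
expected number of $j$-faces of a random $k$-dimensional central section of the
$n$-cube. The main step is H\"older's inequality, applied in a random
orthonormal basis. His formula for the vertices and his asymptotic formula in
fixed codimension are obtained along the way.
\end{abstract}

\section{Introduction}

Let $X$ be a uniformly distributed $k$-dimensional subspace of $\R^n$, let
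$\cube{n}=[-1,1]^n$, and write $f(j,k,n)$ for the expected number of
$j$-dimensional faces of $X\cap\cube{n}$. Let $\gamma_m$ be the standard
Gaussian measure on $\R^m$, and for $\alpha>0$ set
\[
I_j(\alpha)=\sqrt{\frac{2\alpha}{\pi}}\int_0^\infty
e^{-\alpha t^2/2}\,\gamma_j(t\cube{j})\,dt .
\]
The main result of Lonke \cite{Lonke} states that for $1\le j<k<n$,
\begin{equation}\label{eq:lonke}
\frac{f(0,k-j,n)}{f(j,k,n)}<I_j\Big(\frac{j(k-j)}{n-k+j}\Big).
\end{equation}
Together with his formula $f(0,k,n)=2^k\binom nk I_{n-k}(k)$, this gives an
explicit lower bound for $f(j,k,n)$.

In \S2 we express $f(j,k,n)$ through the Gaussian measure of a cube enlarged by
a random subspace. The case $j=0$ is the formula for the vertices. In \S3 we
estimate this measure and obtain
\begin{equation}\label{eq:new}
\frac{f(0,k-j,n)}{f(j,k,n)}\le I_j(k-j).
\end{equation}
Since $I_j$ is strictly decreasing, \eqref{eq:new} implies \eqref{eq:lonke}. We
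also recover, with an exponentially small error in the underlying probability,
Lonke's formula
\begin{equation}\label{eq:asymp}
f(n-q,n-p,n)\sim\frac{(2n)^{q-p}}{(q-p)!}
\qquad(1\le p<q\text{ fixed},\ n\to\infty).
\end{equation}

The proof in \cite{Lonke} starts from a kinematic formula on the sphere. It then
bounds the largest solid angle that a section of a face can subtend, by adapting
Ball's use of the Brascamp--Lieb inequality \cite{Ball} to Gaussian measures of
non-central sections and optimizing over the weights. We know of no other
earlier proof of \eqref{eq:lonke}. Exact expressions for $f(j,k,n)$, as sums of
products of solid angles, follow by duality from the work of Affentranger and
Schneider \cite{AS} and of B\"or\"oczky and Henk \cite{BH}. Kabluchko and Seidel
\cite{KS} derived such expressions from conic intrinsic volumes. None of these
results is used below. We estimate an average over subspaces in place of a
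supremum, and for the average H\"older's inequality is enough.

The ingredients have a history of their own. The use of Gaussian matrices in
face counting goes back to Baryshnikov and Vitale \cite{BV}, and the shortest
solution $y_0$ in \S2 is familiar from sparse recovery \cite{Fuchs}. Inequality
\eqref{eq:LW} in \S3 is the Loomis--Whitney inequality \cite{LW} in the form due
to Finner \cite{Finner} and to Bollob\'as and Thomason \cite{BT}; we include its
usual short proof. For Lebesgue measure, averaging that inequality over
orthonormal bases is discussed in \cite[\S7.2]{MY}. What we add is the
observation that the Gaussian average controls the faces of a random section.

\section{Vertices}

Fix $0\le j<k<n$. We use the notation
\[
r=k-j,\qquad m=n-r,\qquad d=n-k=m-j,\qquad \Phi(t)=\gamma_1([-t,t]),
\]
so that $\gamma_m(t\cube{m})=\Phi(t)^m$. The first lemma treats faces of all
dimensions at once.

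\begin{lem}\label{lem:formula}
Let $\tau>0$ have density proportional to $t^je^{-rt^2/2}$, and let $Y$ be an
independent, uniformly distributed $j$-dimensional subspace of $\R^m$. Then
\[
f(j,k,n)=2^r\binom nr\,\E\gamma_m(\tau\cube{m}+Y).
\]
\end{lem}

\begin{proof}
Realize $X$ as the range of an $n\times k$ matrix $G$ with independent $N(0,1)$
entries and rows $G_1,\dots,G_n$. The section is then a linear image of
\[
Q=\{y\in\R^k:\ \pm\ip{G_i}{y}\le1\text{ for all }i\}.
\]
Almost surely any $k$ rows are linearly independent, and no $y$ gives equality
in $k+1$ of these constraints: $k$ equalities determine $y$, and a further row
is independent of that $y$. So $Q$ is a simple polytope, and its $j$-faces
correspond to the sets of $r$ constraints that are simultaneously tight
somewhere on $Q$. These in turn correspond to the $m$-faces of $\cube{n}$ that
$X$ meets. The cube has $2^r\binom nr$ faces of dimension $m$, and by symmetry
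it suffices to find the probability that $X$ meets
$F=\{\mathbf 1\}\times\cube{m}$, where $\mathbf 1=(1,\dots,1)\in\R^r$.

Let $A$ consist of the first $r$ rows of $G$, and $H$ of the other $m$. The
solutions of $Ay=\mathbf 1$ form a $j$-dimensional flat $y_0+\ker A$, with
$y_0\perp\ker A$. Put
\[
\tau=1/|y_0|,\qquad g=\tau Hy_0,\qquad Y=H(\ker A).
\]
Then $X$ meets $F$ if and only if $g/\tau+Y$ meets $\cube{m}$, that is, if and
only if
\[
g\in\tau\cube{m}+Y .
\]
Given $A$, the matrix $H$ sends orthonormal vectors to independent standard
Gaussian vectors. Hence $g$ has law $\gamma_m$, the subspace $Y$ is uniform of
dimension $j$, and $\tau,g,Y$ are independent.

It remains to find the law of $\tau$. The law of $A$ is invariant under
orthogonal maps of $\R^r$, so for this purpose we may replace $\mathbf 1$ by
$(\sqrt r,0,\dots,0)$. Then $y_0=\sqrt r\,v/|v|^2$, where $v$ is the projection
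of $G_1$ onto the $(j+1)$-dimensional space $\{G_2,\dots,G_r\}^\perp$. Thus
$\sqrt r\,\tau=|v|$ is distributed as the length of a standard Gaussian vector
in $\R^{j+1}$, which gives the stated density.
\end{proof}

For $j=0$ we have $Y=\{0\}$, and $\tau$ has density $\sqrt{2r/\pi}\,e^{-rt^2/2}$.
The lemma therefore reduces to Lonke's formula for the vertices.

\begin{prop}\label{prop:vertices}
For $1\le r<n$, we have $f(0,r,n)=2^r\binom nr I_{n-r}(r)$.
\end{prop}

\section{Other faces}

We keep the notation $r,m,d,\tau,Y$ of \S2, and prove the main inequality.

\begin{prop}\label{prop:main}
For $1\le j<k<n$,
\[
\frac{f(0,k-j,n)}{f(j,k,n)}\le I_j(k-j)<I_j\Big(\frac{j(k-j)}{n-k+j}\Big).
\]
\end{prop}

The proof rests on the following estimate, in which the cube plays no role.

\begin{lem}\label{lem:LW}
For every compact set $K\subset\R^m$,
\[
\E\gamma_m(K+Y)\ge\gamma_m(K)^{d/m}.
\]
\end{lem}

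\begin{proof}
Take an orthonormal basis $u_1,\dots,u_m$ of $\R^m$, with indices read modulo
$m$, and let $x_1,\dots,x_m$ be the corresponding coordinates. For
$1\le s\le m$, let $Y_s=\operatorname{span}(u_{s+1},\dots,u_{s+j})$ and let $h_s$
be the indicator function of $K+Y_s$. Since $h_s$ does not depend on
$x_{s+1},\dots,x_{s+j}$, each variable is absent from $j$ of the $m$ functions.
H\"older's inequality for the other $d$ functions gives
\[
\int\prod_{s=1}^m h_s\,d\gamma_1(x_1)\le
\prod_{s=1}^m\Big(\int h_s^{\,d}\,d\gamma_1(x_1)\Big)^{1/d}.
\]
A variable absent from $h_s$ is also absent from the $s$-th factor on the right,
so the same step can be repeated for $x_2,\dots,x_m$. As $\prod_s h_s=1$ on $K$,
we arrive at
\begin{equation}\label{eq:LW}
\gamma_m(K)\le\prod_{s=1}^m\gamma_m(K+Y_s)^{1/d}.
\end{equation}
By the inequality of arithmetic and geometric means,
\[
\gamma_m(K)^{d/m}\le\frac1m\sum_{s=1}^m\gamma_m(K+Y_s).
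\]
Now choose the basis uniformly at random and take expectations. Each $Y_s$ is
distributed as $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Condition on $\tau$ in Lemma~\ref{lem:formula}, and apply Lemma~\ref{lem:LW} to
$K=\tau\cube{m}$, which has measure $\Phi(\tau)^m$. This gives
\begin{equation}\label{eq:key}
f(j,k,n)\ge2^r\binom nr\,\E\Phi(\tau)^d .
\end{equation}
Since $\Phi$ is concave and $\Phi(0)=0$, the bounded function
$\psi(t)=(\Phi(t)/t)^j$ is decreasing, while $\Phi^d$ is increasing. So if
$\tau'$ is an independent copy of $\tau$, the product
$(\psi(\tau)-\psi(\tau'))(\Phi(\tau)^d-\Phi(\tau')^d)$ is never positive. Taking
its expectation yields Chebyshev's inequality
\[
\E\Phi(\tau)^d\ge\frac{\E\psi(\tau)\Phi(\tau)^d}{\E\psi(\tau)}
=\frac{\int_0^\infty e^{-rt^2/2}\Phi(t)^m\,dt}
      {\int_0^\infty e^{-rt^2/2}\Phi(t)^j\,dt}
=\frac{I_m(r)}{I_j(r)} .
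\]
By \eqref{eq:key} and Proposition~\ref{prop:vertices}, it follows that
$f(j,k,n)\ge f(0,r,n)/I_j(r)$, which is the first assertion. For the second,
note that
\[
I_j(\alpha)=\sqrt{\frac2\pi}\int_0^\infty e^{-s^2/2}\,\Phi(s/\sqrt\alpha)^j\,ds
\]
is strictly decreasing in $\alpha$, and that $jr/m<r$.
\end{proof}

The case of fixed codimension can be read off from \eqref{eq:key}.

\begin{cor}
For $1\le j<k<n$ and $r=k-j$,
\[
1-(n-k)\Big(\frac{r}{r+1}\Big)^{(j+1)/2}\le\frac{f(j,k,n)}{2^r\binom nr}\le1 .
\]
In particular, \eqref{eq:asymp} holds.
\end{cor}

\begin{proof}
The upper bound is clear from Lemma~\ref{lem:formula}. For the lower bound, use
\eqref{eq:key} together with
\[
1-\Phi(t)^d\le d\,(1-\Phi(t))\le d\,e^{-t^2/2},\qquad
\E e^{-\tau^2/2}=\Big(\frac r{r+1}\Big)^{(j+1)/2}.
\]
In \eqref{eq:asymp}, the numbers $n-k=p$ and $r=q-p$ are fixed, while
$j=n-q\to\infty$ and $2^r\binom nr\sim(2n)^r/r!$.
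\end{proof}

\noindent\textbf{Remarks}

\medskip
1. For $n=k$ the section is the whole cube, so $f(j,k,k)=2^r\binom kr$, and
Proposition~\ref{prop:vertices} shows that the left side of \eqref{eq:new}
equals $I_j(k-j)$. Thus \eqref{eq:new} says that, for given $j$ and $k$, this
ratio is largest when $n=k$.

\medskip
2. The expected number of edges of a random planar section of the $3$-cube is
$(24/\pi)\arctan(1/\sqrt2)\approx4.70$, see \cite{Lonke}. The lower bounds given
by \eqref{eq:lonke}, \eqref{eq:new} and \eqref{eq:key} are, respectively,
$\pi/\arctan\sqrt2\approx3.29$, $4$ and $3\sqrt2\approx4.24$.

\medskip
3. When $K$ is a cube centred at the origin, the bound of Lemma~\ref{lem:LW}
holds for each individual $Y$. This follows from the Gaussian version of
Vaaler's theorem in \cite{BGMN}, because the projection of $K$ onto $Y^\perp$
contains $K\cap Y^\perp$. That result is deeper than the average needed here.

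\end{document}
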